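\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newenvironment{proof}{\noindent{\bf Proof:} \hspace*{1em}}{\hspace*{\fill} $\square$\medskip}

\begin{document}
\title{Dimers, Heights and Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon and Sheffield \cite{KS} attach to a weighted bipartite planar graph a Markov chain, the T-graph walk, whose spanning trees encode its dimer coverings. We show that the Green's function of this walk is the Jacobian of their correspondence: it is the derivative of the logarithmic odds of the transitions with respect to the logarithms of the face weights.

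We draw two consequences, which need no periodicity and no bounds on the weights. For generic weights, the variance of the height at a face equals, to within $1/2$, an average of Green's functions at that face over a one-parameter family of T-graphs. And for arbitrary weights on $n$ edges, a random perturbation of size $1/n$ removes all traps from the walk, so that Wilson's algorithm yields an exact dimer sampler taking $O(n^3\log n)$ steps.
\end{abstract}

\section{Introduction}

Temperley \cite{Temp} observed that spanning trees of a square grid can be read as dimer coverings of a finer grid. Kenyon, Propp and Wilson \cite{KPW} did the same for directed spanning trees of any planar graph. In \cite{KS}, Kenyon and Sheffield went in the opposite direction. From a weighted bipartite planar graph they built a tiling by convex polygons, called a T-graph, and a random walk on it whose spanning trees map onto the dimer coverings. They proposed to use this walk to study height fluctuations, through its Green's function, and to sample dimers, through Wilson's algorithm \cite{W96}.

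The first proposal has been very successful when the T-graph has a regular geometry. Kenyon \cite{Ken} used it for the honeycomb lattice, Laslier \cite{Las} proved a central limit theorem for the almost periodic T-graphs of that lattice, and Berestycki, Laslier and Ray \cite{BLR} obtained the Gaussian free field from the winding of the tree. Chelkak, Laslier and Russkikh \cite{CLR} treat a large class of graphs under hypotheses on an embedding. For a general weighted graph no such geometry is available. The second proposal has a difficulty which is pointed out in \cite[Section 4.4]{KS}: tiles can be arbitrarily small, and the walk can be trapped around them for an arbitrarily long time. We know of no earlier polynomial bound on the running time for general graphs.

In this paper we address both questions for all bipartite planar graphs, by means of one identity (Theorem \ref{jac}). The states of the walk are the faces of the graph, and each state $v$ has two transitions. If $\ell_v$ is the logarithm of the ratio of their probabilities, $X_u$ is the weight of the face $u$, and $\Gamma$ is the Green's function, then
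$$\frac{\partial \ell_v}{\partial \log X_u}=\Gamma(u,v).$$
The odds $e^{\ell_v}$ are ratios of minors of the Kasteleyn matrix, so this turns questions about the walk into questions about zeros of polynomials.

In Section \ref{heights} we vary one face weight. The T-graph then degenerates at the zeros of the generating function of the height, and the Green's function measures how quickly these degenerations follow one another. This determines the variance of the height to within $1/2$, and its Laplace transform to a similar accuracy (Theorem \ref{variance}). In particular the height is delocalized along a sequence of graphs exactly when the averaged Green's function diverges.

In Section \ref{traps} we vary one edge weight. A minor is an affine function of that weight, so it is seldom close to zero, and this bounds the gradient of $\Gamma$. If the logarithms of the $n$ edge weights are independent with densities at most $1/\delta\ge1$, and every face is within $D$ steps of the outer face, then Wilson's algorithm typically takes $O(nD\delta^{-1}\log n)$ steps (Theorem \ref{notraps}). For prescribed weights we obtain an exact sampler taking $O(n^2D\log n)$ steps. Section \ref{nonplanar} gives a related bound for bipartite graphs which need not be planar.

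These results have limits. We have not obtained a sampler that runs in nearly linear time on all graphs, which is the natural goal. Our worst-case bounds are larger than the $O(n^{3/2})$ arithmetic operations of the determinant method \cite{W97}, and constructing the T-graph still requires solving one linear system. (For the complexity of exact counting see \cite{CW}.) Also, Theorem \ref{variance} concerns an average over T-graphs; Section \ref{example} shows that the Green's function of a single T-graph can be arbitrarily large on a fixed graph.

The methods have well-known relatives. Section \ref{heights} is a form of Sturm oscillation theory combined with spectral averaging \cite{SW}. Lemma \ref{affine} is the rank-one estimate used in Anderson localization \cite{AM}, and we apply it in the manner of smoothed analysis \cite{ST}. Theorem \ref{bijection} is the bijection of \cite{KS}, and Lemma \ref{real} is known from the theory of Harnack curves \cite{KOS}. We include short proofs of both in the form we need.

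\section{Definitions}

\subsection{Dimers and standard graphs}\label{standard}

Let $G$ be a finite bipartite graph drawn in the plane, with black and white vertices and positive edge weights $\nu$. A perfect matching $M$ has weight $\nu(M)=\prod_{e\in M}\nu(e)$. The {\bf dimer measure} $\mu$ gives $M$ probability $\nu(M)/Z$, where $Z$ is the total weight.

We call $G$ {\bf standard} if it is simple and connected, has at least four vertices, every edge lies in some perfect matching, and every black vertex has degree $2$ or $3$. Such a graph is $2$-connected, and $G-b-w$ has a perfect matching for every black $b$ and white $w$ \cite[Section 4.1]{LP}.

Any graph with a perfect matching reduces to standard ones. Merge parallel edges, delete the edges that lie in no perfect matching, and treat each component separately, ignoring single edges. Then, as long as there is a black vertex of degree at least $4$, replace it by two black vertices joined through a new white vertex by edges of weight $1$. Give two consecutive old edges to one of them and the rest to the other. We may also replace an edge by a path of three edges, two of weight $1$, so as to put a black vertex of degree $2$ on a given face. The last two operations preserve the dimer measure and the set of faces, and the total number of edges grows by at most a constant factor.

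Until Section \ref{nonplanar}, $G$ is standard, with $n$ edges and $m$ vertices of each color. We write $o$ for the outer face and $F$ for the set of inner faces. If $T$ black vertices have degree $3$ then $n=2m+T$, and Euler's formula gives
\begin{equation}\label{euler}
|F|=T+1.
\end{equation}

\subsection{Face weights and heights}

A {\bf corner} is a pair $(e,e')$ of edges at a black vertex, with $e'$ following $e$ in counterclockwise order. Each corner lies in a face. An edge $e$ is the first edge of one corner, whose face we call $u_+(e)$, and the second edge of one corner, whose face we call $u_-(e)$. The {\bf face weight} of $u$ is
$$X_u=\prod_{(e,e')\text{ in }u}\frac{\nu(e)}{\nu(e')}.$$

Fix $v\in F$ and a simple path from $o$ to $v$ in the dual graph. Put $\eta(e)=1$ if the path crosses $e$ from $u_-(e)$ to $u_+(e)$, put $\eta(e)=-1$ if it crosses in the other direction, and put $\eta(e)=0$ otherwise. The {\bf height} of $M$ at $v$ is $h(v)=\sum_{e\in M}\eta(e)$. Another path changes it only by a constant. The weights
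$$\nu_t(e)=\nu(e)\,e^{t\eta(e)}$$
multiply $X_v$ by $e^t$, leave the other inner face weights unchanged, and multiply the weight of a matching by $e^{th(v)}$.

\subsection{Kasteleyn matrices}

Signs $\sigma(e)=\pm1$ are {\bf Kasteleyn signs} if, for every inner face with $k$ corners, the product of $\sigma(e)\sigma(e')$ over these corners is $(-1)^{k+1}$. Such signs exist. The matrix with entries $K(b,w)=\sigma(bw)\nu(bw)$ then satisfies $\det K=\pm Z$, as an identity of polynomials in the weights \cite{Kast}.

\section{T-graphs and their Green's functions}

\subsection{Flat corners}

Choose a face $s$, the {\bf source}, and a black vertex $b_0$ of degree $2$ on it. Let $G^+$ be obtained from $G$ by placing a new white vertex $w_*$ in $s$ and joining it to $b_0$ by an edge $e_*$ of weight $1$. By (\ref{euler}), $G^+$ has exactly $|F|$ black vertices of degree $3$. The new edge adds one corner to $s$ and does not change $X_s$.

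Give $G^+$ Kasteleyn signs. If $s=o$, we can use Kasteleyn signs of $G$. If $s$ is an inner face, we use Kasteleyn signs of $G$ reversed along a dual path from $o$ to $s$. The sign of $e_*$ is immaterial.

Let $K^+$ be the resulting $m\times(m+1)$ matrix, and let $N_w$ be its minor with the column $w$ removed. The monomials of $N_w$ correspond to the perfect matchings of $G^+-w$, so $N_w$ is a nonzero polynomial which is affine in each weight. We say that $\nu$ is {\bf generic} if no $N_w$ vanishes. By Cramer's rule, a suitable choice of signs in $f(w)=\pm N_w$ gives $K^+f=0$. For $e=bw$ put
$$a(e)=K^+(b,w)f(w).$$
The numbers $a(e)$ sum to zero at each black vertex.

The {\bf ratio} of a corner $(e,e')$ is $\rho=a(e)/a(e')$. When we multiply the ratios around a face the values of $f$ cancel, and so
\begin{equation}\label{face}
\prod_{\text{corners in }u}(-\rho)=-X_u\qquad(u\in F).
\end{equation}
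A corner is {\bf flat} if $\rho>0$. For generic weights, a black vertex of degree $2$ has no flat corner. A black vertex of degree $3$ has exactly one, say $(e,e')$, and its third edge $e^\circ$ satisfies
$$|a(e^\circ)|=|a(e)|+|a(e')|.$$
We call $e$ and $e'$ {\bf short} and $e^\circ$ {\bf long}.

\begin{lem}\label{flat}
For generic weights, each inner face of $G^+$ contains exactly one flat corner, and the outer face contains none.
\end{lem}

\begin{proof}
By (\ref{face}) each inner face contains an odd number of flat corners, and there are only $|F|$ flat corners altogether.
\end{proof}

The {\bf T-graph walk} with source $s$ is a Markov chain on the faces, absorbed at $o$. From an inner face $v$ whose flat corner is $(e,e')$, it crosses $e$ with probability $|a(e')|/|a(e^\circ)|$ and crosses $e'$ with probability $|a(e)|/|a(e^\circ)|$. A step across $e_*$ returns to the same face. The logarithmic odds at $v$ are
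$$\ell_v=\log\frac{a(e)}{a(e')}.$$

For $s=o$ this is the walk of \cite{KS}, with all root vertices identified. In their picture a black vertex is a segment of length $|a(e^\circ)|$, and $v$ is the point which cuts it into pieces of lengths $|a(e)|$ and $|a(e')|$. The directions of the segments do not affect the walk, and we will not use them.

\subsection{From trees to dimers}

A {\bf tree} of the walk is a choice of one transition at each inner face such that every face leads to $o$. Its weight is the product of the chosen probabilities.

\begin{thm}[Kenyon and Sheffield]\label{bijection}
Let the weights be generic, and let $w_0$ be a white vertex on the outer face of $G^+$. There is a map from trees onto perfect matchings of $G^+-w_0$ which carries the weighted measure on trees to the dimer measure. If $s=o$ and $w_0=w_*$, this is the dimer measure of $G$.
\end{thm}

\begin{proof}
Call an edge set {\em admissible} if it is obtained from $G^+$ by deleting one short edge at each black vertex of degree $3$. By planar duality, trees of the walk correspond to the admissible sets which are spanning trees of $G^+$; the deleted edges are the ones crossed. Root such a spanning tree at $w_0$. Each black vertex has degree $2$ in it, and so has exactly one child. Matching it with that child gives a perfect matching of $G^+-w_0$.

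Conversely, let $H$ be any admissible set containing a perfect matching $M$ of $G^+-w_0$. We claim that $H$ is a spanning tree. It has $2m$ edges on $2m+1$ vertices, so it suffices to exclude cycles. Let each white vertex other than $w_0$ point along its edge of $M$, and let each black vertex point along its other edge of $H$. Every edge of $H$ is the pointer of exactly one vertex. A cycle $C$ in $H$ is therefore directed, and alternates with respect to $M$.

The vertices strictly inside $C$ are then matched among themselves, say $B$ of each color. Suppose that $T_1$ of these black vertices have degree $3$, and that $T_2$ black vertices on $C$ have a third edge going inside. There are $2B+T_1+T_2$ edges strictly inside $C$, and hence $T_1+T_2+1$ faces. At a black vertex of degree $3$ on $C$, the third edge is short, so the flat corner lies on the same side of $C$ as that edge. Thus there are only $T_1+T_2$ flat corners inside $C$, contradicting Lemma \ref{flat}.

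So the trees mapped to $M$ are exactly the admissible sets containing $M$. The weight of one of them is the product, over black vertices of degree $3$, of $|a|$ on the retained short edge divided by $|a|$ on the long edge. If the edge of $M$ at such a vertex is short, it must be retained. If it is long, either short edge may be retained, and the two factors add up to $1$. Writing $c(b)$ for the largest value of $|a|$ at $b$, we find that the total weight mapped to $M$ is
$$\frac{\prod_{e\in M}|a(e)|}{\prod_b c(b)}=\nu(M)\,\frac{\prod_{w\ne w_0}|f(w)|}{\prod_b c(b)}.$$
The last factor does not depend on $M$.
\end{proof}

\subsection{The Green's function as a Jacobian}

Since $G^+-w_0$ has a perfect matching, a tree exists and the walk is absorbed almost surely. Let $P$ be its transition matrix restricted to $F$, and let $\Gamma=(I-P)^{-1}$. Thus $\Gamma(u,v)$ is the expected number of visits to $v$ starting from $u$. We put $\Gamma(o,v)=0$. The rest of the paper rests on the following identity.

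\begin{thm}\label{jac}
Under any smooth variation of generic weights,
$$d\ell_v=\sum_{u\in F}\Gamma(u,v)\,d\log X_u .$$
In particular, for every edge $e$ of $G$,
\begin{equation}\label{gradient}
\frac{\partial\ell_v}{\partial\log\nu(e)}=\Gamma(u_+(e),v)-\Gamma(u_-(e),v).
\end{equation}
\end{thm}

\begin{proof}
The set of flat corners is locally constant. By (\ref{face}), $\log X_u$ is the sum of $\log|\rho|$ over the corners in $u$. Corners at vertices of degree $2$ contribute zero. Every other corner is at the vertex carrying the flat corner $(e,e')$ of some $v\in F$, and that vertex makes three contributions.
\begin{enumerate}
\item The corner $(e,e')$ contributes $\ell_v$ to the face $v$.
\item The corner $(e',e^\circ)$ contributes $-\log(1+e^{\ell_v})$ to the face across $e'$ from $v$. The derivative of this in $\ell_v$ is $-|a(e)|/|a(e^\circ)|$, which is minus the probability of crossing $e'$.
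\item The corner $(e^\circ,e)$ contributes $\log(1+e^{-\ell_v})$ to the face across $e$ from $v$. The derivative is $-|a(e')|/|a(e^\circ)|$, which is minus the probability of crossing $e$.
\end{enumerate}
Therefore
$$d\log X_u=d\ell_u-\sum_{v\in F}d\ell_v\,P(v,u),$$
and we invert $I-P$. Finally, $\log\nu(e)$ enters $\log X_{u_+(e)}$ with coefficient $1$ and $\log X_{u_-(e)}$ with coefficient $-1$, which gives (\ref{gradient}).
\end{proof}

\section{Heights from Green's functions}\label{heights}

In this section we fix an inner face $v$ and {\em place the source at $v$}. Since any face can serve as the outer one, the results apply to the height difference between any two faces. Let
$$Z(x)=\sum_M\nu(M)\,x^{h(v)},$$
the sum being over perfect matchings of $G$. Write $N_w(x)$ for the minor $N_w$ evaluated at the weights $\nu(e)x^{\eta(e)}$. We reverse the signs along the path that defines $\eta$, so that
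\begin{equation}\label{minus}
N_{w_*}(x)=\pm Z(-x).
\end{equation}

\subsection{Zeros of the generating function}

\begin{lem}\label{simple}
For Lebesgue-almost every $\nu$, the nonzero complex roots of $N_{w_*}(x)$ are simple, and none of them is a root of $N_w(x)$ for $w\neq w_*$.
\end{lem}

\begin{proof}
Because $G$ is connected and all its edges lie in perfect matchings, $N_{w_*}$ is an irreducible polynomial in the $n$ weights. This is a theorem of Frobenius; see \cite[Section 9.2]{BR}. It has degree $m$, while $N_w$ is nonzero of degree $m-1$. Their common zero set in $(\C^*)^n$ therefore has dimension at most $n-2$. Its orbit under the maps $\nu\mapsto\nu x^{\eta}$, $x\in\C^*$, lies in a proper algebraic subset of $\C^n$, and almost every real $\nu$ avoids that subset.

For simplicity of the roots, apply the same argument with $\sum_e\eta(e)\nu(e)\,\partial N_{w_*}/\partial\nu(e)$ in place of $N_w$. This polynomial is obtained from $N_{w_*}$ by multiplying each monomial by its height. It is divisible by $N_{w_*}$ only if the height is constant, and then there are no nonzero roots.
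\end{proof}

\begin{lem}\label{real}
For $\nu$ as in Lemma \ref{simple}, all nonzero roots of $N_{w_*}(x)$ are real and positive.
\end{lem}

\begin{proof}
Let $x$ be such a root, and define $f$ and $a$ as before from the complex weights $\nu x^\eta$. Then $a(e_*)=0$, and $a$ is nonzero on every edge of $G$. We work with the corners of $G$, and give a corner the angle $|\arg(-\rho)|\in[0,\pi]$.

At a black vertex of degree $2$ both angles are zero. At a black vertex of degree $3$ the values of $a$ are the sides of a possibly degenerate triangle, and the three angles sum to $\pi$. The total of all angles is thus $\pi T$. Each inner face other than $v$ satisfies (\ref{face}) with $X_u>0$, so its angles sum to at least $\pi$. By (\ref{euler}) there are $T$ such faces. Hence every angle in $v$ is zero, and the product of $-\rho$ over the corners of $G$ in $v$ is positive. Since the sign condition was reversed at $v$, this product equals $X_vx$. So $x>0$.
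\end{proof}

By (\ref{minus}) we can now write
\begin{equation}\label{product}
Z(x)=c\,x^{h_{\min}}\prod_{i=1}^d\bigl(x+e^{t_i}\bigr),\qquad t_1<\dots<t_d,
\end{equation}
where $h_{\min}$ and $h_{\max}=h_{\min}+d$ are the extreme values of $h(v)$.

\subsection{The variance formula}

The weights $\nu_t$ are generic for all but finitely many real $t$. Let $\Gamma_t$ be the Green's function of the corresponding T-graph walk. Let $(e_*,e')$ be the corner at $b_0$ whose first edge is $e_*$, and let $A$ be the set of $t$ for which this corner is the flat corner of $v$. Let $p_t$ and $1-p_t$ be the two transition probabilities at $v$. Define a measure on $\R$ by
$$\kappa(dt)={\bf 1}_A(t)\,p_t(1-p_t)\,\Gamma_t(v,v)\,dt .$$

\begin{thm}\label{variance}
For every standard graph and almost every choice of weights, the height under the dimer measure of $G$ satisfies
$$\left|\,\Var\,h(v)-\int\frac{e^t}{(1+e^t)^2}\,\kappa(dt)\right|\le\frac12 .$$
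Moreover, for every real $\lambda$,
$$\left|\,\log\E\,e^{\lambda(h(v)-h_{\max})}-\int\log\frac{1+e^{t-\lambda}}{1+e^t}\,\kappa(dt)\right|\le|\lambda| .$$
\end{thm}

\begin{proof}
Let $w'$ be the white end of $e'$. The ratio of the corner $(e_*,e')$ is
$$R(t)=\pm\frac{N_{w_*}(e^t)}{\nu_t(e')\,N_{w'}(e^t)} ,$$
a real rational function of $e^t$. By Lemma \ref{simple} its zeros are exactly $t_1,\dots,t_d$, and they are simple. Up to finitely many points, $A=\{t:R(t)>0\}$. On $A$ we have $\ell_v=\log R$, so Theorem \ref{jac} gives
$$\frac{d}{dt}\log R(t)=\Gamma_t(v,v)\ge1 .$$

It follows that $R$ increases from $0$ to $\infty$ on each component of $\{R>0\}$. The left endpoint of a component is therefore a zero of $R$ or $-\infty$. Each $t_i$ is the left endpoint of a component, because $R$ changes sign there and cannot decrease to zero through positive values. Thus the components are disjoint intervals $I_1,\dots,I_d$ starting at $t_1,\dots,t_d$, and possibly one more, $I_0$, starting at $-\infty$.

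On each component the probability $p_t=R/(1+R)$ rises from $0$ to $1$, and
$$\frac{dp_t}{dt}=p_t(1-p_t)\,\Gamma_t(v,v).$$
So $\kappa$ gives mass exactly $1$ to each component. Let $\psi$ be a continuous function of bounded variation with $\psi(-\infty)=0$. The integral of $\psi$ against $\kappa$ over a component differs from the value of $\psi$ at its left endpoint by at most the variation of $\psi$ on that component. Summing,
\begin{equation}\label{count}
\Bigl|\sum_{i=1}^d\psi(t_i)-\int\psi\,d\kappa\Bigr|\le\text{total variation of }\psi .
\end{equation}

By (\ref{product}),
$$\Var\,h(v)=\sum_i\frac{e^{t_i}}{(1+e^{t_i})^2},\qquad
\log\E\,e^{\lambda(h(v)-h_{\max})}=\sum_i\log\frac{1+e^{t_i-\lambda}}{1+e^{t_i}} .$$
The two functions of $t_i$ appearing here vanish at $-\infty$ and have total variation $1/2$ and $|\lambda|$. Now apply (\ref{count}).
\end{proof}

The function $e^t/(1+e^t)^2$ is the density of the logistic distribution. The first integral is therefore an expectation: multiply the weight of the single face $v$ by an independent random factor of order one, form the T-graph, and record its weighted Green's function at $v$.

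\begin{cor}
Consider any sequence of standard graphs, each with a marked inner face and with weights as in Lemma \ref{simple}. The variance of the height at the marked face tends to infinity if and only if $\E[{\bf 1}_A(t)\,p_t(1-p_t)\Gamma_t(v,v)]$ does, where $t$ is logistic. In that case the ratio of the two quantities tends to $1$.
\end{cor}

\section{Traps}\label{traps}

From now on the source is the outer face, so that trees encode matchings of $G$ itself. Wilson's algorithm \cite{W96} produces a random tree from loop-erased walks, and its expected number of steps is
$$W=\sum_{v\in F}\Gamma(v,v).$$
Since $\Gamma(u,v)\le\Gamma(v,v)$, this also bounds the expected absorption time from any face.

\subsection{An example}\label{example}

Take a $4$-cycle $b_1w_1b_2w_2$. Join a white vertex $w$ inside it to $b_1$ and $b_2$. Join a black vertex $b_0$ outside it to $w_1$ and $w_2$, so that $b_1$ is enclosed. With rows $b_0,b_1,b_2$, columns $w,w_1,w_2$ and a small $\theta>0$,
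$$K=\begin{pmatrix}0&1&-1\\ 1&1+\theta&1\\ -1&1&1\end{pmatrix}$$
is a Kasteleyn matrix, and $f$ is proportional to $(-\theta,\,2,\,-2-\theta)$ on these columns. The walk passes between the two faces adjacent to $w$ with probabilities $(2+\theta)/(2+2\theta)$ and $2/(2+\theta)$, and it cannot return once it has left them. Each of these faces has $\Gamma(v,v)=(1+\theta)/\theta$.

Thus $W$ is unbounded on a fixed graph with weights close to $1$. More generally, if all weights are generic and within $\delta$ of $1$, then $a$ is smaller by a factor $O(\delta)$ on the two edges at $w$ than on the other edges at $b_1$ and $b_2$. So $W$ is at least of order $1/\delta$, and the factor $1/\delta$ in Theorem \ref{notraps} is needed.

\subsection{Random weights have no traps}

For a white vertex $w$ and an edge $e$ of $G$, put
$$S(w,e)=\left|\frac{\partial\log|N_w|}{\partial\log\nu(e)}\right| .$$

\begin{lem}\label{affine}
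Suppose that the weights are almost surely generic and that, given the other weights, $\log\nu(e)$ has density at most $1/\delta$. Then $S(w,e)\le1+Y$, where $Y\ge0$ and $\Prob(Y>y)\le2/(\delta y)$ for all $y>0$.
\end{lem}

\begin{proof}
Condition on the other weights and write $\nu(e)=e^z$ and $N_w=\alpha+\beta e^z$. If $\alpha\beta\ge0$ then $S\le1$. Otherwise $N_w$ vanishes at one real point $z_0$, and
$$S=\frac1{|1-e^{z_0-z}|}\le1+\frac1{|z-z_0|}.$$
Take $Y=1/|z-z_0|$.
\end{proof}

Let $D$ be the largest distance in the dual graph from $o$ to an inner face. Always $D\le n$.

\begin{thm}\label{notraps}
Let $G$ be a standard graph whose log-weights are independent, each with density at most $1/\delta$. For every $\Lambda\ge1$,
$$\Prob\Bigl(W>2nD\,(1+\Lambda/\delta)\Bigr)\le\frac{2+\log(nD\Lambda)}{\Lambda}.$$
In particular, if $\delta\le1$ then $W=O(nD\delta^{-1}\log n)$ with probability at least $4/5$.
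\end{thm}

\begin{proof}
The weights are almost surely generic. For each $v\in F$ fix a dual path $\gamma_v$ from $o$ to $v$ of length at most $D$. Summing (\ref{gradient}) along it gives
$$\Gamma(v,v)\le\sum_{e\in\gamma_v}\left|\frac{\partial\ell_v}{\partial\log\nu(e)}\right| .$$
If the flat corner of $v$ is $(e_1,e_2)$, with white ends $w_1$ and $w_2$, then
$$\ell_v=\log\nu(e_1)-\log\nu(e_2)+\log|N_{w_1}|-\log|N_{w_2}| .$$
The flat corner is random, but $w_1$ and $w_2$ are distinct white vertices of $v$. Hence in all cases
$$W\le\sum_{v\in F}\ \sum_{e\in\gamma_v}\Bigl(1+\sum_{w\text{ on }v}S(w,e)\Bigr).$$
There are at most $n$ inner faces, and at most $n$ pairs $(v,w)$ with $w$ on $v$. By Lemma \ref{affine},
$$W\le2nD+\sum_jY_j ,$$
where the sum has at most $nD$ terms and $\Prob(Y_j>y)\le2/(\delta y)$ for each $j$.

Put $y_0=2nD\Lambda/\delta$. The probability that some $Y_j$ exceeds $y_0$ is at most $1/\Lambda$. Also
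$$\E\min(Y_j,y_0)\le\int_0^{y_0}\min\Bigl(1,\frac2{\delta y}\Bigr)dy=\frac2\delta\bigl(1+\log(nD\Lambda)\bigr).$$
By Markov's inequality, $\sum_j\min(Y_j,y_0)$ exceeds $y_0$ with probability at most $(1+\log(nD\Lambda))/\Lambda$. Adding the two probabilities gives the bound. For the last statement take $\Lambda$ to be a large multiple of $\log n$.
\end{proof}

Apart from genericity, the proof uses randomness only on the edges crossed by the paths $\gamma_v$. It therefore also applies when random weights are placed on a graph before the reductions of Section \ref{standard}. The paths can avoid the added edges. Those edges form a forest, so distinct matchings still give distinct monomials, and genericity holds almost surely. For instance, take a subgraph of an $N\times N$ box of the square or hexagonal lattice, with i.i.d.\ log-weights of bounded density. Then $D=O(N)$, and the unperturbed T-graph has $W=O(N^3\log N)$ with probability at least $4/5$.

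\subsection{Sampling with prescribed weights}

Given arbitrary weights $\nu$, we choose a perturbation $\xi$ once, and construct the T-graph of the weights $\nu(e)e^{\xi(e)}$. We then run Wilson's algorithm repeatedly, using rejection to undo the perturbation. Write $\xi(M)=\sum_{e\in M}\xi(e)$.

\begin{thm}\label{sampling}
Let $G$ be a standard graph with arbitrary positive weights. With probability at least $1/2$ over the choice of $\xi$, the resulting T-graph produces
\begin{enumerate}
\item exact samples from $\mu$, in an expected $O(n^2D\log n)$ steps each; or,
\item for a different law of $\xi$ and any given $0<\varepsilon<1/2$, samples within total variation distance $\varepsilon$ of $\mu$, in an expected $O\bigl(n^{3/2}D\log n\,\sqrt{\log(1/\varepsilon)}\bigr)$ steps each.
\end{enumerate}
\end{thm}

\begin{proof}
For the first part let the $\xi(e)$ be independent and uniform on $[0,1/n]$. Theorem \ref{notraps} applies with $\delta=1/n$. By Theorem \ref{bijection}, one run gives a matching with law proportional to $\mu(M)e^{\xi(M)}$. Accept it with probability $e^{-\xi(M)}$, which is at least $e^{-1/2}$ since $m\le n/2$. The accepted matching has law $\mu$, and by Wald's identity the expected number of steps is at most $e^{1/2}W$.

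For the second part let the $\xi(e)$ be independent and uniform on $[-\delta,\delta]$, where $\delta^{-2}=n\log(20/\varepsilon)$. For each fixed $M$, Hoeffding's inequality gives
$$\Prob\bigl(\xi(M)<-1\bigr)\le\varepsilon/20,\qquad \E\,e^{\xi(M)}\le e^{1/4}.$$
Average over $M$ and apply Markov's inequality twice. With probability at least $4/5$,
$$\mu\bigl(\xi(M)<-1\bigr)\le\varepsilon/2\qquad\text{and}\qquad\sum_M\mu(M)e^{\xi(M)}\le13 .$$
With probability at least $3/5$ the bound of Theorem \ref{notraps} holds as well.

Accept a matching with probability $\min(1,e^{-1-\xi(M)})$. The accepted matching has law proportional to $\mu(M)\min(1,e^{1+\xi(M)})$. The last factor is at most $1$, and equals $1$ outside a set of $\mu$-measure at most $\varepsilon/2$. So this law is within $\varepsilon$ of $\mu$. Each run is accepted with probability at least $1/(26e)$.
\end{proof}

Because $W$ is polynomial, the transition probabilities need only be stored to $O(\log(n/\varepsilon))$ bits if an error $\varepsilon$ is allowed. Indeed the exact and the rounded algorithms can be coupled step by step.

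By \cite{KPW}, the directed spanning trees of any planar Markov chain form a dimer model of comparable size. Theorem \ref{sampling} therefore applies to them too. However badly the original chain is trapped, its trees can be sampled by running Wilson's algorithm for polynomially many steps on the T-graph walks of that dimer model, after perturbation.

\section{Graphs that need not be planar}\label{nonplanar}

The traps of Section \ref{example} come from cancellation in the signed sum $N_w$. We end by noting that the sum without signs is always well behaved, with no perturbation and no planarity.

Let $G$ now be any connected weighted bipartite graph in which each edge lies in a perfect matching. Let $r(w,b)>0$ be the total weight of the perfect matchings of $G-w-b$, divided by $Z$. A {\bf gauge transformation} multiplies all weights at each vertex by a positive constant, which leaves $\mu$ unchanged. The next inequality is of the kind used by Jerrum, Sinclair and Vigoda \cite{JSV}, and is proved by their switching argument.

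\begin{lem}\label{switch}
If $bw'$ is an edge, then $r(w,b)\,\nu(bw')\,r(w',b')\le2\,r(w,b')$ for all $w$ and $b'$.
\end{lem}

\begin{proof}
If $w=w'$ or $b=b'$, use the fact that $\nu(bw')r(w',b)$ is a probability. Otherwise superimpose a matching of $G-w-b$ and a matching of $G-w'-b'$. The alternating path starting at $b$ ends at $w$ or at $b'$. Exchange the two matchings along this path. The second one now misses both $b$ and $w'$, and we add the edge $bw'$ to it. In either case we obtain a perfect matching of $G$ and a perfect matching of $G-w-b'$. Within each of the two cases the map is injective, and it multiplies the weight by $\nu(bw')$.
\end{proof}

\begin{thm}\label{gauge}
After a gauge transformation, $\nu\le1$ on all edges and $r(w,b)\le2$ for all $w$ and $b$.
\end{thm}

\begin{proof}
Fix a black vertex $b_0$. Put $f(w)=r(w,b_0)$ and $c(b)=\max_{w'}\nu(bw')f(w')$, and replace $\nu(bw)$ by $\nu(bw)f(w)/c(b)$. The new weights are at most $1$. The new value of $r(w,b)$ is $r(w,b)c(b)/f(w)$, which is at most $2$ by Lemma \ref{switch} with $b'=b_0$.
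\end{proof}

For a planar graph $|K^{-1}(w,b)|\le r(w,b)$, so in this gauge the entries of $K$ and of $K^{-1}$ are all at most $2$ in absolute value. That some gauge gives $K$ a polynomial condition number can also be deduced from a theorem of Rump \cite{Rump}. We do not know how to find such a gauge, or the T-graph itself, in nearly linear time.

\end{document}
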